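\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\One}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\epsilon}

\title{A short proof of the Peres--Schramm--Steif theorem\\
on exceptional times of nonpercolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider dynamical percolation on a spherically symmetric tree in which the
cluster of the root has on average about $n(\log n)^\alpha$ vertices at level
$n$. Peres, Schramm and Steif proved that an infinite cluster is present at all
times when $\alpha>2$, but not when $1<\alpha\le2$. We give a short,
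self-contained proof. The first statement comes from one Laplace transform
estimate and a union bound. The second, including the case $\alpha=2$, comes from
resampling one level of the tree and applying the Efron--Stein inequality. It
needs no correlation estimate between different times. The proof works under
weaker hypotheses, and thereby answers one of their questions.
\end{abstract}

\section{Introduction}

In dynamical percolation, introduced by H\"aggstr\"om, Peres and
Steif~\cite{HPS}, the edges $e$ of a graph carry independent Poisson clocks of
rate $1$. When the clock of $e$ rings, $e$ is declared open with probability
$p_e$ and closed otherwise, independently of everything else. The process is
started from its stationary product measure, so that at each fixed time one sees
ordinary percolation. If ordinary percolation has an infinite cluster a.s., a time
at which all open clusters are finite is called an \emph{exceptional time of
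nonpercolation}.

Let $T$ be an infinite, locally finite tree with root $\rho$, and let $T_n$ be
its $n$th level. We take the tree and the edge probabilities to be spherically
symmetric: each vertex of $T_{n-1}$ has $d_n$ children, and each edge between
$T_{n-1}$ and $T_n$ (an \emph{edge of level $n$}) has probability $p_n$.

\medskip\noindent
{\bf Standing assumption:} There is a $\kappa>0$ such that
$\kappa\le p_n\le1-\kappa$ for all $n$.

\medskip
In ordinary percolation, let $W_n$ count the vertices of $T_n$ in the open
cluster of $\rho$, and put
\[
w_n:=\E[W_n]=\prod_{j=1}^n d_jp_j,\qquad r_n:=\sum_{j>n}\frac1{w_j}.
\]
Lyons~\cite{Ly} showed that an infinite cluster exists a.s.\ exactly when
$r_0<\infty$. The main result of Peres, Schramm and Steif
\cite[Theorem 1.2]{PSS} locates the corresponding dynamical threshold.

\begin{theorem}[Peres, Schramm and Steif]\label{th:PSS}
\leavevmode

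\smallskip\noindent
(i). If $w_n/(n(\log n)^\alpha)\to\infty$ for some $\alpha>2$, then a.s.\ an
infinite cluster is present at every time.

\smallskip\noindent
(ii). If $w_n\asymp n(\log n)^\alpha$ for some $1<\alpha\le2$, then a.s.\ there
are exceptional times of nonpercolation.
\end{theorem}

Our purpose is to prove this theorem more simply. The argument uses the
hypotheses only through $r_n$, and gives the following stronger statement.
Throughout, $n_k:=2^{2^k}$ for $k\ge0$.

\begin{theorem}\label{th:main}
Suppose that $r_0<\infty$.

\smallskip\noindent
(i). If $\sum_k\sqrt{r_{n_k}\log n_k}<\infty$, then a.s.\ an infinite cluster is
present at every time.

\smallskip\noindent
(ii). If $\limsup_n r_n\log n>0$, then a.s.\ the exceptional times of
nonpercolation are dense in $[0,\infty)$.
\end{theorem}

\noindent
{\bf Remarks:} (1). Theorem~\ref{th:main} contains Theorem~\ref{th:PSS}. In case
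(i) of the latter, $r_n=O((\log n)^{1-\alpha})$, so the $k$th term of our series
is $O(2^{-k(\alpha-2)/2})$. In case (ii), $r_0<\infty$ because $\alpha>1$, while
$w_n=O(n(\log n)^2)$ gives $\liminf_n r_n\log n>0$.

\smallskip\noindent
(2). The third question in \cite[Section 8]{PSS} asks whether
Theorem~\ref{th:PSS}(ii) remains true if one assumes only percolation at a fixed
time and the upper bound $w_n=O(n(\log n)^\alpha)$ for some $\alpha\le2$. By the
previous remark, it does.

\medskip
Theorem~\ref{th:PSS} is discussed in the survey~\cite{St} and applied to Boolean
functions in~\cite{JS}, but we know of no proof other than the original one. For
part (i), we keep from~\cite{PSS} the scales $n_k$ and the union bound over time
intervals of length $n_k^{-2}$. The passage from one scale to the next, which
there combines Lyons' estimates, a conditional moment bound and two large
deviation arguments, is done here by the single inequality of
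Lemma~\ref{l:tail}. The resulting series is of the kind familiar from Dudley's
chaining bound~\cite{Du}.

For part (ii) our method is different. The proof in~\cite{PSS} estimates two-time
correlations and runs a conditional second moment argument. For $\alpha=2$, this
is done on a random set of times, which is controlled by an $L^2$ maximal
inequality. We instead study one function $f$ of a single configuration, the
probability that the root keeps percolating for an exponential time. This
function has bounded Dirichlet energy. If closing $N$ edges of some level cuts
the root off from infinity, then that level contributes at least about
$\kappa^Nf^2$ to the energy. Summing over levels, and using only the first moment
of $N$, we find that $f=0$.

The connection between energy and hitting for reversible processes is
classical~\cite{FOT}, and the sum over disjoint cutsets is modelled on the
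recurrence criterion of Nash-Williams~\cite{NW}. The idea of handling the
subtrees below a given level one at a time comes from~\cite{PSS}, as do the uses
of L\'evy's 0-1 law and of Baire's theorem. No result of~\cite{PSS} is used.
Besides basic probability, we quote only the Efron--Stein inequality
(\cite{ES}; see \cite[Theorem 3.1]{BLM}): if $g$ is a bounded function of
finitely many independent random variables, and $\E_i$ denotes averaging over the
$i$th of them, then
\begin{equation}\label{e:ES}
\Var(g)\le\sum_i\E\bigl[(g-\E_ig)^2\bigr].
\end{equation}

\medskip\noindent
{\bf Notation:} (1). $T^v$ is the subtree formed by $v$ and its descendants. We
write $v\mapsto x$ if $x\in T^v$ and the path from $v$ to $x$ is open,
$v\mapsto T_m$ if this holds for some $x\in T_m$, and $v\mapsto\infty$ if $T^v$
contains an infinite open path from $v$.

\smallskip\noindent
(2). For ordinary percolation, $\F_n$ is the $\sigma$-algebra generated by the
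edges of level at most $n$, and $M_n:=W_n/w_n$. This is a nonnegative martingale,
so it has an a.s.\ finite limit $M_\infty$.

\smallskip\noindent
(3). $a_n\asymp b_n$ means that $a_n/b_n$ stays between two positive constants
for large $n$.

\medskip\noindent
{\bf Convention:} As in~\cite{HPS,PSS}, an edge counts as open at the instants
when it switches. For each $v$, the set $K_v$ of times $t\ge0$ at which
$v\mapsto\infty$ is then closed, being the intersection over large $m$ of the
closed sets of times at which $v\mapsto T_m$.

\medskip
Section~\ref{s:lemmas} contains three lemmas, and Section~\ref{s:proof} deduces
Theorem~\ref{th:main} from them. Section~\ref{s:question} describes the gap that
remains between its two parts.

\section{Some lemmas}\label{s:lemmas}

The first two lemmas concern ordinary percolation. Both rest on fractional linear
bounds for generating functions, a standard device for branching processes in
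varying environments; see Agresti~\cite{Ag}.

\begin{lemma}\label{l:tail}
Suppose that $r_0<\infty$, $m<n$ and $0<b<a$. On the event $\{M_m\ge a^2\}$,
\[
\Prob(M_n<b^2\mid\F_m)\le\exp\bigl(-(a-b)^2/r_m\bigr).
\]
\end{lemma}

\begin{proof}
For $u>0$, a binomial variable $X$ with mean $\mu$ satisfies
\[
\E[\exp(-uX)]\le\exp\bigl(-\mu(1-\exp(-u))\bigr)\le\exp\bigl(-\mu u/(1+u)\bigr).
\]
Given $\F_{j-1}$, the variable $W_j$ is binomial with mean $w_jM_{j-1}$. Taking
$u=1/(sw_j)$, we get for every $s>0$ that
\[
\E\bigl[\exp(-M_j/s)\bigm|\F_{j-1}\bigr]\le\exp\Bigl(-\frac{M_{j-1}}{s+1/w_j}\Bigr).
\]
Iterating from $j=n$ down to $j=m+1$ gives
$\E[\exp(-M_n/s)\mid\F_m]\le\exp(-M_m/(s+r_m))$. By Markov's inequality, the
probability in the lemma is at most $\exp\bigl(b^2/s-a^2/(s+r_m)\bigr)$. Now take
$s=r_mb/(a-b)$.
\end{proof}

The next lemma is a case of Lyons' upper bound~\cite{Ly}; we include a proof. Let
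$q_n:=\Prob(v\mapsto\infty)$, where $v\in T_n$.

\begin{lemma}\label{l:survival}
For all $n$, we have $w_nq_n\le2/(\kappa r_n)$.
\end{lemma}

\begin{proof}
Since $q_{n-1}=1-(1-p_nq_n)^{d_n}$, we may assume that all $q_n$ are positive.
For $0<y<1$ and an integer $d\ge1$, concavity of $j\mapsto1-y^j$ gives
\[
\frac1{1-y^d}-\frac1{d(1-y)}=\frac1d\sum_{j=0}^{d-1}\frac{1-y^j}{1-y^d}
\ge\frac1d\sum_{j=0}^{d-1}\frac jd=\frac12-\frac1{2d}.
\]
Put $y=1-p_nq_n$ and $d=d_n$, and divide by $w_{n-1}$, to obtain
\[
\frac1{w_{n-1}q_{n-1}}-\frac1{w_nq_n}\ge\frac1{2w_{n-1}}-\frac{p_n}{2w_n}.
\]
Thus the nonnegative numbers $u_n:=1/(w_nq_n)-1/(2w_n)$ satisfy
$u_{n-1}-u_n\ge(1-p_n)/(2w_n)\ge\kappa/(2w_n)$. Summing gives
$u_n\ge\kappa r_n/2$.
\end{proof}

The third lemma is the only place where the jump rates enter the proof of part
(ii). Let $\zeta$ be an exponential variable of mean $1$, independent of the
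process. For a configuration $\omega$, let $\Prob_\omega$ refer to the process
started from $\omega$, and define
\[
f(\omega):=\Prob_\omega\bigl(\rho\mapsto\infty\text{ throughout }[0,\zeta]\bigr).
\]
We regard $f$ as a random variable for ordinary percolation. It vanishes on
$\{\rho\not\mapsto\infty\}$.

\begin{lemma}\label{l:energy}
Let $(F_n)$ be a sequence of disjoint finite sets of edges, and let $\G_n$ be
generated by the states of the edges outside $F_n$. Then
\[
\E\Bigl[f^2\sum_n\Prob(f=0\mid\G_n)\Bigr]\le\frac14.
\]
\end{lemma}

\begin{proof}
Write $\E_e$ for averaging over the state of the edge $e$. Define $f_m$ like $f$,
with $\rho\mapsto T_m$ in place of $\rho\mapsto\infty$. Then $f_m\downarrow f$,
and $f_m$ depends only on the finite set $H$ of edges of level at most $m$.
Start from a configuration in which $\rho\mapsto T_m$, and condition on which
rings first among $\zeta$ and the clocks of $H$. This gives
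\[
(1+|H|)f_m=1+\sum_{e\in H}\E_ef_m,\qquad\text{that is,}\qquad
\sum_{e\in H}(f_m-\E_ef_m)=1-f_m.
\]
On all other configurations $f_m=0$. Multiply by $f_m$ and take expectations.
Since $\E_e$ is an orthogonal projection, the result is
\[
\sum_e\E\bigl[(f_m-\E_ef_m)^2\bigr]=\E[f_m(1-f_m)]\le\frac14.
\]
By Fatou's lemma,
\begin{equation}\label{e:energy}
\sum_e\E\bigl[(f-\E_ef)^2\bigr]\le\frac14.
\end{equation}

Next, Cauchy--Schwarz gives
$\E[f\mid\G_n]^2\le\E[f^2\mid\G_n]\,\Prob(f\ne0\mid\G_n)$, or equivalently
$\E[f^2\mid\G_n]\,\Prob(f=0\mid\G_n)\le\Var(f\mid\G_n)$. Applying \eqref{e:ES}
conditionally on $\G_n$, we conclude that
\[
\E\bigl[f^2\,\Prob(f=0\mid\G_n)\bigr]\le\E\bigl[\Var(f\mid\G_n)\bigr]
\le\sum_{e\in F_n}\E\bigl[(f-\E_ef)^2\bigr].
\]
Sum over $n$ and use \eqref{e:energy}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
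For $t\in[0,1)$, let $I_k(t)$ be the interval of the form
$[i/n_k^2,(i+1)/n_k^2)$, with $i$ an integer, that contains $t$. Note that
$I_{k+1}(t)\subset I_k(t)$. Put $n_{-1}:=0$, and call an edge of level
$j\in(n_{k-1},n_k]$ \emph{$t$-steady} if it is open throughout $I_k(t)$.

For fixed $t$, the $t$-steady edges form an ordinary percolation, in which an
edge of level $j\in(n_{k-1},n_k]$ has probability
\[
p_j'=p_j\exp\bigl(-(1-p_j)/n_k^2\bigr)\ge p_j\exp(-1/n_k^2).
\]
We mark the quantities belonging to this percolation with primes. Since
$\sum_k1/n_k<1$, we have $w_n'\ge w_n/3$, and so $r_n'\le3r_n$. Let $Z_k(t)$ be
the number of vertices of $T_{n_k}$ joined to $\rho$ by $t$-steady edges, divided
by $w'_{n_k}$. It depends on $t$ only through $I_k(t)$.

Define
\[
\eps_k:=3\sqrt{r_{n_k}\log n_{k+1}},\qquad a_k:=\sum_{j\ge k}\eps_j .
\]
As $\log n_{k+1}=2\log n_k$, the hypothesis says that the $a_k$ are finite, and
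they decrease to $0$. Let $G_k$ be the event that $Z_k(t)\ge a_k^2$ for all
$t\in[0,1)$. Condition on the trajectories of the edges of level at most $n_k$;
these determine $G_0,\dots,G_k$. On $G_k$, Lemma~\ref{l:tail} and a union bound
over the $n_{k+1}^2$ intervals $I_{k+1}(t)$ show that $G_{k+1}$ fails with
conditional probability at most
\[
n_{k+1}^2\exp\bigl(-\eps_k^2/r'_{n_k}\bigr)\le1/n_{k+1}.
\]
Choose $\ell$ with $a_\ell\le1$. Then $\Prob(G_\ell)>0$, because $G_\ell$ holds
whenever all edges of level at most $n_\ell$ are open throughout $[0,1)$. Hence
\[
\Prob\Bigl(\bigcap_{k\ge\ell}G_k\Bigr)\ge\Prob(G_\ell)\prod_{k>\ell}(1-1/n_k)>0.
\]
On this intersection, $\rho\mapsto\infty$ at every $t\in[0,1)$.

Finally, let $B_L$ be the event that $[0,1)\subset\bigcup_{v\in T_L}K_v$. These
events increase with $L$, and $B_L$ depends only on the edges beyond level $L$.
So $\bigcup_LB_L$ is a tail event. We have just shown that $\Prob(B_0)>0$, so by
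Kolmogorov's 0-1 law an infinite cluster is a.s.\ present at every $t\in[0,1)$.
Stationarity extends this to all times.
\end{proof}

For the rest of the section we assume the hypotheses of part (ii), which we
derive from the following statement about ordinary percolation.

\begin{proposition}\label{p:key}
There is a constant $C<\infty$ such that, whenever $w_L>C$,
\[
\Prob(f=0\mid\F_L)\ge(1-C/w_L)^{W_L}\quad\text{a.s.}
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Since $r_0<\infty$, we have $w_L\to\infty$. As $L\to\infty$, the right side in
Proposition~\ref{p:key} therefore tends a.s.\ to $\exp(-CM_\infty)>0$. By
L\'evy's 0-1 law, the left side tends a.s.\ to $\One_{\{f=0\}}$. Hence $f=0$ a.s.

Let $I\subset[0,\infty)$ be a closed interval of length $\delta>0$. By
stationarity,
\[
\Prob(\zeta\le\delta)\,\Prob(I\subset K_\rho)\le\E[f]=0.
\]
It follows that $\Prob(I\subset K_v)=0$ for every vertex $v$, since with positive
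probability, independently of $K_v$, the path from $\rho$ to $v$ is open
throughout $I$. Letting $I$ range over the intervals with rational endpoints, we
see that a.s.\ each of the closed sets $K_v$ is nowhere dense. By Baire's theorem,
the complement of $\bigcup_vK_v$ is dense. This complement is the set of times
with no infinite cluster.
\end{proof}

It remains to prove the proposition. For $v\in T_L$ and $n>L$, let $N_n(v)$ be
the number of edges $xy$ of $T^v$, with $x\in T_{n-1}$ and $y\in T_n$, such that
$v\mapsto x$ and $y\mapsto\infty$. The edge $xy$ itself may be open or closed.
Call $v$ \emph{thin} if
\[
\sum_{n>L}\kappa^{N_n(v)}=\infty .
\]
This event depends only on the edges of $T^v$. We show that a deep vertex is
likely to be thin, and that, as far as the vanishing of $f$ is concerned, a thin
vertex is as good as one that does not percolate.

\begin{lemma}\label{l:thin}
There is a constant $C<\infty$ such that $\Prob(v\text{ is not thin})\le C/w_L$
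for all $L$ and all $v\in T_L$.
\end{lemma}

\begin{proof}
For $m>L$, let $\overline N_m$ be the average of $N_{L+1}(v),\dots,N_m(v)$. For
$L<n\le m$, Lemma~\ref{l:survival} gives
\[
\E[N_n(v)]=\frac{w_nq_n}{w_Lp_n}\le\frac2{\kappa^2w_Lr_n}\le\frac2{\kappa^2w_Lr_m},
\]
so the last bound also holds for $\E[\overline N_m]$. By convexity,
\[
\sum_{n=L+1}^m\kappa^{N_n(v)}\ge(m-L)\,\kappa^{\overline N_m}.
\]
If $v$ is not thin, the left side is bounded in $m$, and so
$\liminf_m\beta\,\overline N_m/\log m\ge1$, where $\beta:=\log(1/\kappa)$.
Fatou's lemma now yields
\[
\Prob(v\text{ is not thin})\le\liminf_m\frac{\beta\,\E[\overline N_m]}{\log m}
\le\frac{2\beta}{\kappa^2w_L}\,\liminf_m\frac1{r_m\log m}.
\]
The last $\liminf$ is finite by hypothesis.
\end{proof}

\begin{lemma}\label{l:replace}
Let $v$ be a vertex, and let $D$ be an event determined by the edges outside
$T^v$. If $f=0$ a.s.\ on $D\cap\{v\not\mapsto\infty\}$, then $f=0$ a.s.\ on
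$D\cap\{v\text{ is thin}\}$.
\end{lemma}

\begin{proof}
Say $v\in T_L$. Apply Lemma~\ref{l:energy} with $F_n$, for $n>L$, the set of
edges of level $n$ in $T^v$. Both $D$ and the set of edges counted by $N_n(v)$
are $\G_n$-measurable, and $v\not\mapsto\infty$ exactly when all the counted edges
are closed. Hence, a.s.\ on $D$,
\[
\Prob(f=0\mid\G_n)\ge\Prob(v\not\mapsto\infty\mid\G_n)=(1-p_n)^{N_n(v)}
\ge\kappa^{N_n(v)}.
\]
Therefore $\E\bigl[\One_Df^2\sum_{n>L}\kappa^{N_n(v)}\bigr]\le1/4$, and $f$ must
vanish a.s.\ on the part of $D$ where the sum is infinite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
Fix $S=\{v_1,\dots,v_s\}\subset T_L$, and let $A\in\F_L$ be the event that $S$ is
exactly the set of vertices of $T_L$ in the cluster of $\rho$. For
$0\le i\le s$, let $A_i$ be the event that $A$ holds, that $v_j$ is thin for all
$j\le i$, and that $v_j\not\mapsto\infty$ for all $j>i$.

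On $A_0$ the root does not percolate, so $f=0$ there. If $f=0$ a.s.\ on
$A_{i-1}$, then $f=0$ a.s.\ on $A_i$ by Lemma~\ref{l:replace}, applied with
$v=v_i$ and with $D$ defined by all the conditions in $A_i$ except the one on
$v_i$. So $f=0$ a.s.\ on $A_s$.

Since $S$ was arbitrary, $f=0$ a.s.\ on the event that all $W_L$ vertices of
$T_L$ in the cluster of $\rho$ are thin. The vertices of $T_L$ are thin
independently of each other and of $\F_L$. By Lemma~\ref{l:thin}, this event has
conditional probability at least $(1-C/w_L)^{W_L}$ given $\F_L$.
\end{proof}

\section{An open question}\label{s:question}

Is the summability condition in Theorem~\ref{th:main}(i) also necessary for the
absence of exceptional times? A test case is
$w_n\asymp n(\log n)^2(\log\log n)^\gamma$, for which
$r_{n_k}\log n_k\asymp k^{-\gamma}$. Theorem~\ref{th:main} gives exceptional times
for $\gamma\le0$ and excludes them for $\gamma>2$. It does not decide the range
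$0<\gamma\le2$, which lies outside both parts of Theorem~\ref{th:PSS}.

\end{document}
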